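\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\same}{\underline{\mathsf{same}}}
\newcommand{\Copy}{\mathsf{copy}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Optimal Redundancy for Non-Malleable Coding\\ Against Bit-wise Tampering}
\author{Claude}
\date{Autonomous unpublished manuscript}

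\begin{document}
\maketitle

\begin{abstract}
A non-malleable code guarantees that a tampered codeword decodes either to the
original message or to an unrelated one. Against adversaries that tamper with
each bit separately, Cheraghchi and Guruswami (TCC~2014) constructed explicit
codes of rate $1-o(1)$ and error $\exp(-n^{\Omega(1)})$, and later work reduced
the error and the running time. We study the finer question of how many bits
must be added to a $k$-bit message in order to reach error $\eps$. We obtain the
following results.
\begin{enumerate}
\item We construct explicit, efficiently encodable and decodable codes with
redundancy $O(\log(1/\eps))$ whenever $2^{-k}\le\eps\le\exp(-k^{\Omega(1)})$.
This is optimal up to a constant factor. For all larger errors the construction
loses at most a factor of $O(\log k)$. The main new tool is an explicit quadratic
map with short output that has high min-entropy on every large sub-cube.

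\item We show that the optimal redundancy is $(3+o(1))\log(1/\eps)$ throughout
the range $\log k\ll\log(1/\eps)\ll k$. The lower bound holds for all coding
schemes. The upper bound is attained by an efficient Monte Carlo construction,
and extends to every family of $2^{\poly(n)}$ tampering functions.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Non-malleable codes, due to Dziembowski, Pietrzak and Wichs~\cite{DPW}, protect
stored data against attacks that are too strong to be detected. An adversary who
can overwrite the memory can always plant a valid codeword. What a non-malleable
code prevents is a change of the stored message $s$ into a different message that
depends on $s$. More precisely, the code is non-malleable with error $\eps$ against
a family $\cF$ if, for each $f\in\cF$, the outcome $\dec(f(\enc(s)))$ can be
simulated up to statistical distance $\eps$ without knowing $s$. The simulator may
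answer that the message is unchanged.

The most basic family for which detection is impossible is that of
\emph{bit-tampering} functions, which keep, flip or freeze each bit of the
codeword. Dziembowski et al.\ gave a Monte Carlo construction of constant rate for
this family. Cheraghchi and Guruswami~\cite{CG2} reached the capacity. Their main
theorem gives explicit codes of length $n$, rate $1-o(1)$ and error
$\exp(-\tilde\Omega(n^{1/7}))$, and Monte Carlo codes of rate $1-o(1)$ and error
$\exp(-\tilde\Omega(n))$. Chattopadhyay and Zuckerman~\cite{CZ} obtained
exponentially small error explicitly, by supplying a better auxiliary code for that
construction. Agrawal et al.~\cite{AGMPP} simplified the construction and allowed
the adversary to permute the bits, Cramer et al.~\cite{CDDGX} achieved linear time,
and Gupta, Maji and Wang~\cite{GMW} extended rate $1-o(1)$ to local tampering.

These results do not determine what a given level of security costs. The natural
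measure of cost is the \emph{redundancy} $r=n-k$ needed for $k$-bit messages and
error $2^{-L}$. At rate $1-\gamma$, the analysis of~\cite{CG2} gives error
$\exp(-\tilde\Omega(\gamma^6n))$ even with an optimal auxiliary code, which
corresponds to a redundancy of about $n^{5/6}L^{1/6}$. Random codes do far better.
The probabilistic construction of~\cite{CG1} has $r=9L+O(\log n)$, and Faust,
Mukherjee, Venturi and Wichs~\cite{FMVW} gave an efficient Monte Carlo construction
with $r=O(L+\log n)$. To our knowledge, no explicit construction was known to have
redundancy $O(L)$ when $L=o(k)$, and the best constant in front of $L$ was not
known even for inefficient codes.

\subsection{Our results}

\subsubsection{Explicit codes}

Our first result strengthens the explicit part of the theorem of~\cite{CG2}.

\begin{thm}\label{thm:explicit}
For all integers $k\ge4$ and $1\le L\le k$, there is an explicit coding scheme with
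message length $k$ that is non-malleable against bit-tampering with error $2^{-L}$
and has redundancy
\[
O\Big(L\cdot\frac{\log k}{\log L}\Big)\quad\text{if }L\ge\log^2k,
\qquad\qquad O(L\log k)\quad\text{otherwise.}
\]
In particular, for every fixed $\delta>0$ the redundancy is $O(L)$ when
$k^\delta\le L\le k$.
\end{thm}

Thus error $\exp(-n^{1/7})$ costs $O(n^{1/7})$ redundant bits. More generally, for
every $\gamma\in[n^{-1+\delta},1/2]$ we get explicit codes of rate $1-\gamma$ and
error $2^{-\Omega_\delta(\gamma n)}$. By Theorem~\ref{thm:lower} below, this
dependence on $\gamma$ is optimal.

The encoder masks the message with a pseudorandom string. It then appends a short
digest, protected by a non-malleable code of constant rate. Using a short
non-malleable encoding to protect a long string is the approach
of~\cite{CG2,AGMPP,GMW}. The difficulty is to make the digest as short as $O(L)$.
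The adversary can overwrite the digest and freeze any part of the masked message.
If few bits stay free, the mask hides them. If many stay free, the decoder has to
reject. So we need a fixed map with short output that takes no value too often on
any large sub-cube, and that is simple enough to be fooled by the mask. We call
such a map a \emph{sketch}.

The syndrome of a code of distance $L+1$ is a sketch, but its length is
$\Omega(L\log(k/L))$ by the sphere-packing bound. We avoid this loss with a
\emph{quadratic} map. Its terms $y_iy_j$ are weighted in a way that depends on the
order of $i$ and $j$. This creates a block-triangular structure on every sub-cube,
wherever its free coordinates lie. The diagonal blocks are then controlled by a
binary variant of the subspace designs of Guruswami and Kopparty~\cite{GK}.

\subsubsection{The optimal constant}

Next we identify the leading term of the optimal redundancy.

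\begin{thm}\label{thm:montecarlo}
For all integers $1\le L\le k$, there is an efficient Monte Carlo construction of a
coding scheme with message length $k$ and redundancy $3L+4\log k+O(1)$ that, with
probability at least $1-2^{-n}$, is non-malleable against bit-tampering with error
$2^{-L}$.
\end{thm}

\begin{thm}\label{thm:lower}
Consider any coding scheme with message length $k$ and redundancy $1\le r\le k/32$
that is non-malleable against bit-tampering with error $\eps$. Then
\[
3\log(1/\eps)\le r+10+\frac{4(r+5)}{\log(k/16r)}.
\]
\end{thm}

\begin{coro}\label{coro:sharp}
If $L/\log k\to\infty$ and $L/k\to0$, the least redundancy of a coding scheme with
message length $k$ that is non-malleable against bit-tampering with error $2^{-L}$
is $(3+o(1))L$.
\end{coro}

\begin{proof}
The upper bound is Theorem~\ref{thm:montecarlo}. For the lower bound we may assume
$r\le3L$, and also $r\ge1$, by appending a bit that the decoder ignores. Then
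$k/r\to\infty$, and Theorem~\ref{thm:lower} gives $3L\le r+o(L)$.
\end{proof}

The constant $3$ has two sources. All but an $O(\eps)$ fraction of the words must
be rejected, or else be decoded to a few exceptional messages. This costs $L$ bits.
In addition, a typical message needs about $1/\eps^2$ encodings, because the
adversary can test short parities of the codeword. This costs $2L$ bits. For
comparison, about $2L$ bits suffice in this range to detect additive
errors~\cite{CDFPW}. The code in Theorem~\ref{thm:montecarlo} is the one of Faust et
al.~\cite{FMVW}, and our contribution there is a sharper analysis.

Some questions remain open. We reach the constant $3$ only with the Monte Carlo
construction. We do not know how to remove the factor $\log k/\log L$ from
Theorem~\ref{thm:explicit} when $L=k^{o(1)}$. We also do not determine whether the
additive $O(\log k)$ in Theorem~\ref{thm:montecarlo} is necessary, or the exact error
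exponent at a fixed rate below $1$.

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$. We identify $\zo$ with $\F_2$, and write $U_n$ for a
uniformly random element of $\zo^n$. The restriction of $x$ to a set $T$ of
coordinates is $x|_T$, and $\chi_T(x):=(-1)^{\sum_{i\in T}x_i}$. Closeness of
distributions refers to statistical distance. A map $\zo^k\to\zo^m$ is
\emph{quadratic} if each output bit is a polynomial of degree at most $2$ over
$\F_2$. A \emph{sub-cube} of dimension $\ell$ is the set of strings obtained by
leaving $\ell$ coordinates free and fixing the others.

An object is \emph{explicit} if it can be constructed deterministically in
polynomial time and evaluated in polynomial time. The fields $\F_{2^b}$ that we use
can be constructed deterministically in time $\poly(b)$~\cite{Shoup}. The standard
results that we quote are stated in Appendix~\ref{app:tools}.

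\subsection{Definitions}

\begin{defn}[Coding schemes]
A coding scheme with message length $k$ and block length $n$ consists of a
randomized map $\enc\colon\zo^k\to\zo^n$ and a deterministic map
$\dec\colon\zo^n\to\zo^k\cup\{\perp\}$ such that $\dec(\enc(s))=s$ with probability
$1$ for all $s$. Its rate is $k/n$ and its redundancy is $n-k$.
\end{defn}

Let $\Copy(z,s)$ equal $s$ if $z$ is the special symbol $\same$, and $z$ otherwise.

\begin{defn}[Non-malleability~\cite{DPW}]\label{def:nm}
A coding scheme is non-malleable against a family $\cF$ of maps $\zo^n\to\zo^n$
with error $\eps$ if for each $f\in\cF$ there is a distribution $\cD_f$ on
$\zo^k\cup\{\perp,\same\}$ with the following property. For every message $s$, the
distribution of $\dec(f(\enc(s)))$ is $\eps$-close to that of $\Copy(Z,s)$, where
$Z\sim\cD_f$.
\end{defn}

A \emph{bit-tampering} function has the form $f(x)=(f_1(x_1),\dots,f_n(x_n))$ with
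$f_i\colon\zo\to\zo$. There are $4^n$ such functions, and each is affine over $\F_2$.
Coordinate $i$ is \emph{frozen} if $f_i$ is constant, and \emph{free} otherwise.

\begin{defn}[Sketches]
A quadratic map $h\colon\zo^k\to\zo^m$ is an $(\ell,L)$-\emph{sketch} of length $m$
if, for every sub-cube $S$ of dimension at least $\ell$ and every $\sigma\in\zo^m$,
\[
\Pr_{y\in S}[h(y)=\sigma]\le2^{-L}.
\]
\end{defn}

It is enough to check sub-cubes of dimension exactly $\ell$, since larger ones are
disjoint unions of these.

\section{Existence of codes with optimal redundancy}\label{sec:random}

In this section we prove Theorem~\ref{thm:montecarlo}. The argument uses only the
size of the tampering family, so we give it in that generality.

Let $L\ge1$ and let $Q$ be an even integer. Put
\[
a:=2L+3\lceil\log Q\rceil+6,\qquad m:=L+\lceil\log Q\rceil+5,\qquad n:=a+k+m.
\]
Following~\cite{FMVW}, choose $g\colon\zo^a\to\zo^k$ and $h\colon\zo^{a+k}\to\zo^m$
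independently from $2Q$-wise independent families, for example as truncated random
polynomials of degree less than $2Q$ over $\F_{2^n}$. To encode $s$, pick a uniform
$x\in\zo^a$ and output
\[
c_x:=(u_x,h(u_x)),\qquad\text{where }u_x:=(x,\,s+g(x)).
\]
The \emph{body} of a word $(x,y,\tau)\in\zo^a\times\zo^k\times\zo^m$ is $(x,y)$, and
the word is \emph{valid} if $\tau=h(x,y)$. The decoder maps a valid word to $y+g(x)$
and every other word to $\perp$. Sampling the code, encoding and decoding take time
$\poly(n,Q)$.

\begin{thm}\label{thm:general}
Let $\cF$ be any family of maps $\zo^n\to\zo^n$ with $Q\ge3n+\log|\cF|+5$. With
probability at least $1-2^{-n}$, the above scheme, whose redundancy is
$3L+4\lceil\log Q\rceil+11$, is non-malleable against $\cF$ with error $2^{-L}$.
\end{thm}

\begin{proof}
Let $N:=2^a$ and $W:=N2^{-m}$, so that $N\ge W\ge Q$. Fix $f\in\cF$ and a message
$s$. Partition $\zo^n$ into the cells
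\[
Z_*:=\{c:f(c)=c\},\qquad Z_z:=\{c\ne z:f(c)=z\}\quad(z\in\zo^n).
\]
For each cell $Z_z$, including $z=*$, let $p_z$ be its density and let $\hat p_z$
be the fraction of $x$ with $c_x\in Z_z$. As in~\cite{CG1}, we treat separately the
words that $f$ hits often. Call $z\in\zo^n$ \emph{heavy} if $p_z>2^{-m}$. There are
at most $2^m$ heavy words, and they do not depend on $g$ or $h$. Let $v_x$ be the body
of $f(c_x)$. Call $(x_1,\dots,x_Q)$ \emph{separated} if all the words $f(c_{x_i})$
are valid and the $2Q$ bodies $u_{x_1},v_{x_1},\dots,u_{x_Q},v_{x_Q}$ are distinct.
We claim that the following hold with high probability.
\begin{enumerate}
\item[(a)] For every cell, $|\hat p_z-p_z|\le2\sqrt{Qp_z/N}+2Q/N$.
\item[(b)] Fewer than $Q$ heavy words are valid.
\item[(c)] There are fewer than $(2W)^Q$ separated tuples.
\end{enumerate}

The words $c_x$ are $2Q$-wise independent, and $c_x$ is uniform among the words with
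prefix $x$. So $N\hat p_z$ is a sum of $Q$-wise independent indicators with mean
$Np_z$. By Lemma~\ref{lem:tail}, (a) fails for a given cell with probability at most
$8\cdot2^{-Q}$. Any $Q$ distinct words are all valid with probability at most
$2^{-mQ}$, so (b) fails with probability at most $1/Q!\le2^{-Q}$. For (c), fix a tuple
and condition on $g$ and on the values $h(u_{x_i})$. This determines the words
$f(c_{x_i})$. If the $2Q$ bodies are distinct, these words are all valid with
conditional probability $2^{-mQ}$. The expected number of separated tuples is
therefore at most $W^Q$, and (c) fails with probability at most $2^{-Q}$. By a union
bound, (a)--(c) hold for all $f$ and $s$ except with probability
$|\cF|\,2^{2n+4-Q}\le2^{-n}$. Assume that they do.

Let $B$ be the set of $x$ such that $f(c_x)$ is valid, is not heavy, and differs from
$c_x$. A valid word is determined by its body, so $v_x\ne u_x$ for $x\in B$. By (a),
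a word $z$ that is not heavy has
\[
N\hat p_z\le2Np_z+3Q\le5W.
\]
Hence at most $5W$ elements of $B$ share the same $v_x$. Now build a separated tuple
from $B$ one entry at a time. At each step fewer than $2Q$ bodies have been used.
They rule out at most $2Q$ choices of $x$ through $u_x$ and at most $10QW$ through
$v_x$. If $|B|>12QW$, we obtain at least $(|B|-12QW)^Q$ separated tuples. By (c),
$|B|\le14QW$.

Define $\psi(c)$ to be $\same$ if $f(c)=c$, to be $\dec(f(c))$ if $f(c)\ne c$ and
$f(c)$ is heavy, and to be $\perp$ otherwise. Let $\cD_f$ be the distribution of
$\psi(U_n)$. For every $x\notin B$ we have $\dec(f(c_x))=\Copy(\psi(c_x),s)$. The
map $\psi$ is constant on cells, and by (b) it differs from $\perp$ on at most $Q$ of
them. By (a), $\psi(\enc(s))$ is within $Q(2\sqrt{Q/N}+2Q/N)\le4Q^{3/2}/\sqrt N$ of
$\cD_f$. The total error is at most
\[
14Q\,2^{-m}+4Q^{3/2}2^{-a/2}\le\Big(\frac{14}{32}+\frac12\Big)2^{-L}<2^{-L}.\qedhere
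\]
\end{proof}

For bit-tampering we have $\log|\cF|=2n$, and we may take $Q:=200(k+L)$. Indeed, this
choice gives $n\le30(k+L)$, so $Q\ge5n+5$. Theorem~\ref{thm:montecarlo} follows.

\begin{remark}
Theorem~\ref{thm:general} gives redundancy $3L+O(\log n)$ for every family of size
$2^{\poly(n)}$. So Corollary~\ref{coro:sharp} holds for every such family that contains
the bit-tampering functions, for instance the family of all affine maps.
\end{remark}

\section{Explicit construction of bit-tampering coding schemes}\label{sec:explicit}

This section turns any sketch into a non-malleable code. The sketch that gives
the main bound of Theorem~\ref{thm:explicit} is constructed in Section~\ref{sec:sketch}.

\subsection{The construction}

\subsubsection{The building blocks}

\begin{enumerate}
\item An $(\ell,L)$-sketch $h\colon\zo^k\to\zo^m$.

\item The generator $G\colon\zo^a\to\zo^k$ of Lemma~\ref{lem:prg}, with error
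$\eta:=2^{-L-\ell}$ and seed length $a=O(\ell+L+\log k)$. For every message $s$, every
quadratic map $P$ and every value $\sigma$, it satisfies
\begin{equation}\label{eq:fool}
\big|\Pr[P(s+G(U_a))=\sigma]-\Pr[P(U_k)=\sigma]\big|\le\eta .
\end{equation}

\item The fingerprint $p_y(\kappa):=\sum_{i=1}^ky_i\kappa^{i-1}$, for $y\in\zo^k$ and
$\kappa\in\F_{2^b}$, where $b:=L+\lceil\log k\rceil$. If $y\ne y'$, then
$p_y(\kappa)=p_{y'}(\kappa)$ for at most a $2^{-L}$ fraction of all $\kappa$.

\item An explicit coding scheme $(\enc_1,\dec_1)$ with message length $k_1:=a+2b+m$
and block length $O(k_1)$ that is non-malleable against bit-tampering with error
$2^{-L}$. Since $k_1\ge L$, we can obtain it from Theorem~\ref{thm:li}: take a code with
a sufficiently large block length $O(k_1)$, pad messages with zeros, and truncate
decoded messages.
\end{enumerate}

\subsubsection{The encoder}

Given $s\in\zo^k$, choose $x\in\zo^a$ and $\kappa\in\F_{2^b}$ uniformly and
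independently. Compute the masked message and its digest,
\[
y:=s+G(x),\qquad z:=\big(x,\ \kappa,\ h(y),\ p_y(\kappa)\big),
\]
and output $\enc(s):=(y,\enc_1(z))$.

\subsubsection{The decoder}

For $y'\in\zo^k$ and $z'=(x',\kappa',\sigma',\tau')$, let
\[
\Phi(y',z'):=\begin{cases}
y'+G(x')&\text{if }h(y')=\sigma'\text{ and }p_{y'}(\kappa')=\tau',\\
\perp&\text{otherwise,}
\end{cases}
\]
and let $\Phi(y',\perp):=\,\perp$. The decoder is $\dec(y',c'):=\Phi(y',\dec_1(c'))$.

\subsection{Analysis}

\begin{thm}\label{thm:compiler}
The above scheme has redundancy $O(m+\ell+L+\log k)$ and is non-malleable against
bit-tampering with error $3\cdot2^{-L}$. It is explicit if $h$ is.
\end{thm}

\begin{proof}
Correctness, explicitness and the bound on the redundancy are clear. Write a
bit-tampering function as $f=(f_0,f_1)$, where $f_0$ acts on $y$ and $f_1$ on
$\enc_1(z)$. Let $T\subseteq[k]$ be the set of free coordinates of $f_0$. Let $Z'$ be
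drawn independently from the distribution that Definition~\ref{def:nm} assigns to
$f_1$ for the inner code. We define $\cD_f$ by sampling $Z'$ and $U:=U_k$. If
$Z'\ne\same$, we output $\Phi(f_0(U),Z')$. If $Z'=\same$, we output $\same$ when
$f_0(U)=U$ and $\perp$ otherwise.

Fix $s$. Apply non-malleability of the inner code for each value of $(x,\kappa)$.
This shows that $\dec(f(\enc(s)))$ is $2^{-L}$-close to
\[
\Phi\big(f_0(y),\Copy(Z',z)\big),
\]
with $Z'$ independent of $(x,\kappa)$. It now suffices to show that, conditioned on
each value of $Z'$, this is $2\cdot2^{-L}$-close to the simulated outcome. For
$Z'=\,\perp$ both outcomes are $\perp$. Three cases remain.

\medskip\noindent\textbf{Case 1: The digest is unchanged.}
Suppose $Z'=\same$. If $f_0(y)=y$, the outcome is $s$. Otherwise, since $\kappa$ is
independent of $y$, the fingerprint makes the outcome $\perp$ except with probability
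$2^{-L}$. By \eqref{eq:fool} for the affine map $P(y)=y+f_0(y)$, the probabilities of
$f_0(y)=y$ and $f_0(U)=U$ differ by at most $\eta$. The distance is at most
$2^{-L}+\eta$.

\medskip\noindent\textbf{Case 2: The digest is replaced and few bits are free.}
Suppose $Z'$ is a fixed string $z'$ and $|T|<\ell$. Then $\Phi(f_0(y),z')$ is a fixed
function of $y|_T$. By \eqref{eq:fool} for $P(y)=y|_T$, the string $y|_T$ is within
$2^\ell\eta=2^{-L}$ of uniform.

\medskip\noindent\textbf{Case 3: The digest is replaced and many bits are free.}
Suppose $Z'=(x',\kappa',\sigma',\tau')$ and $|T|\ge\ell$. The string $f_0(U)$ is uniform
on a sub-cube of dimension $|T|$, so $h(f_0(U))=\sigma'$ with probability at most
$2^{-L}$. The map $h\circ f_0$ is quadratic, so by \eqref{eq:fool}, $h(f_0(y))=\sigma'$
with probability at most $2^{-L}+\eta$. Each of the two outcomes is thus $\perp$ except
with probability at most $2\cdot2^{-L}$.
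\end{proof}

\subsection{Instantiations}

We use two sketches. The first is linear.

\begin{prop}\label{prop:linear}
There is an explicit $(L,L)$-sketch on $\zo^k$ of length $L\lceil\log k\rceil$.
\end{prop}

\begin{proof}
Take distinct $\alpha_1,\dots,\alpha_k$ in the field of size $2^{\lceil\log k\rceil}$, and
let $h(y):=(\sum_iy_i\alpha_i^\nu)_{0\le\nu<L}$. Any $L$ columns of this Vandermonde
matrix are independent, so $h$ is injective on each sub-cube of dimension $L$.
\end{proof}

The second is the main technical result of the paper.

\begin{thm}\label{thm:sketch}
Let $k,L,d\ge1$ be integers, and put
\[
e:=\lceil2\log k\rceil+1,\qquad w:=2^{d+3},\qquad K:=4dwe.
\]
If $K\le k$, there is an $(\ell,L)$-sketch on $\zo^k$, explicit in time $\poly(k,L)$,
with $\ell=O(L+Ke)$ and length $O(Le/d+Kwe)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Theorem~\ref{thm:compiler} with $L+2$ in place of $L$.
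Proposition~\ref{prop:linear} gives redundancy $O(L\log k)$ for all $L$, which also
settles the case of bounded $k$. Now let $k$ be large and $\log^2k\le L\le k$. Use
Theorem~\ref{thm:sketch} with $d:=\max\{1,\lfloor(\log L)/8\rfloor\}$. Then
$w=O(L^{1/8})$, so $K\le k$. Since $\log k\le L^{1/2}$,
\[
Kwe=O(dL^{1/4}\log^2k)=O(dL^{3/4}\log k)=O(L\log k/\log L).
\]
The other terms of the redundancy, namely $Le/d$, $L$, $Ke$ and $\log k$, obey the same
bound.
\end{proof}

\section{Construction of sketches using subspace designs}\label{sec:sketch}

We now prove Theorem~\ref{thm:sketch}, keeping its notation. Let $\F:=\F_{2^e}$, and let
$\omega$ generate $\F^*$. As $|\F|=O(k^2)$, we can find $\omega$ by exhaustive search.
For $j\in[k]$ put $\alpha_j:=\omega^{2w(j-1)}$. Since $2wk\le k^2<|\F|$, the points
$\alpha_j\omega^a$, for $j\in[k]$ and $0\le a<2w$, are distinct. Let $\F[X]_{<K}$ be the
space of polynomials of degree less than $K$, and define
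\[
E_j\colon\F[X]_{<K}\to\F^{2w},\qquad E_j(\phi):=\big(\phi(\alpha_j\omega^a)\big)_{0\le a<2w}.
\]
In this section, dimensions and ranks are over $\F_2$ unless stated otherwise.

\subsection{A subspace design over the binary field}

The maps $E_j$ are the symbols of a folded Reed--Solomon code. Their action on
$\F$-subspaces was analyzed through the folded Wronskian in~\cite{GK}; see
also~\cite{FG}. For an $\F_2$-subspace, that analysis certifies one bit of rank per field
element. We certify $\Omega(d)$ bits by adding Frobenius powers to the Wronskian. The use
of such powers is in the spirit of~\cite{PV,GUV}. Other constructions of designs over
small fields appear in~\cite{GRSZ,CDG}.

\begin{lem}\label{lem:design}
Let $V\subseteq\F[X]_{<K}$ be an $\F_2$-subspace with $\dim V\ge K/2$. Then
$\dim E_j(V)>dw/2$ for all but at most $K/4$ indices $j\in[k]$.
\end{lem}

\begin{proof}
Let $u:=dw$. Consider the $u$ additive maps
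\[
V\to\F[X],\qquad\phi\mapsto\phi(\omega^aX)^{2^t}\qquad(0\le t<d,\ 0\le a<w).
\]
We first show that they are linearly independent over $\F(X)$. Otherwise there are
polynomials $P_{t,a}$, not all zero, with
\begin{equation}\label{eq:relation}
\sum_{t,a}P_{t,a}(X)\,\phi(\omega^aX)^{2^t}=0\qquad\text{for all }\phi\in V.
\end{equation}
Discard each $t$ for which all $P_{t,a}$ vanish. For the others, let
$D_t:=\max_a\deg P_{t,a}$, and let $R_t(Y)$ be the polynomial whose coefficient of $Y^a$
is the coefficient of $X^{D_t}$ in $P_{t,a}$. Then $R_t\ne0$ and $\deg R_t<w$.

Suppose $\phi\in V$ has degree $x$ and leading coefficient $c\ne0$. The terms of
\eqref{eq:relation} with a given $t$ add up to a polynomial of degree at most $D_t+2^tx$,
whose coefficient in that degree is $c^{2^t}R_t(\omega^{2^tx})$. The linear functions
$x\mapsto D_t+2^tx$ have distinct slopes. So, apart from at most $d-1$ values of $x$,
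their maximum is attained by a unique $t$, and then \eqref{eq:relation} forces
$R_t(\omega^{2^tx})=0$. The map $x\mapsto\omega^{2^tx}$ is injective on $0\le x<K$, so each
$t$ accounts for at most $w-1$ values of $x$. Thus the nonzero elements of $V$ have at most
$d(w-1)+d-1<dw$ distinct degrees. Each degree contributes at most $e$ to $\dim V$.
Hence $\dim V<dwe<K/2$, a contradiction.

It follows that there are $\phi_1,\dots,\phi_u\in V$ for which the $u\times u$ matrix
\[
W(X):=\big(\phi_i(\omega^aX)^{2^t}\big)_{(t,a),\,i}
\]
is nonsingular. Its determinant has degree less than $w2^dK$.

Suppose $\dim E_j(V)\le u/2$. Then there are $u/2$ independent vectors
$\lambda\in\F_2^u$ with $E_j(\sum_i\lambda_i\phi_i)=0$. They remain independent over $\F$.
By additivity, each lies in the kernel of $W(\alpha_j\omega^b)$ for every $0\le b<w$. So
$W$ has corank at least $u/2$ over $\F$ at these $w$ points, and $\det W$ vanishes to order
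at least $u/2$ at each of them. Different $j$ give different points. The number of such
$j$ is therefore at most
\[
\frac{w2^dK}{w\cdot u/2}=\frac{K}{4d}.\qedhere
\]
\end{proof}

\subsection{The sketch}

For $i\in[k]$ let $c_i(X):=\sum_{x=0}^{K-1}\alpha_i^xX^x$. By the Vandermonde determinant,
any $K$ of these polynomials are linearly independent. Put
\[
p:=\Big\lceil\frac{32(L+1)}{Kdw}\Big\rceil,\qquad M:=2Kp,\qquad
B:=\Big\lceil\frac{16(L+1)}{K}\Big\rceil+8e,\qquad\ell:=2KB.
\]
Since $dw\ge16$, we have $4p\le B$. The sketch is $h=(h_0,\dots,h_{M-1})$, where
\[
h_\nu(y):=\sum_{1\le i<j\le k}y_iy_j\,\alpha_j^\nu\,E_j(c_i)\ \in\F^{2w}.
\]
Written in binary, $h$ is an explicit quadratic map. Its length is
$2Mwe\le128(L+1)e/d+4Kwe$, and $\ell=O(L+Ke)$, as required.

\subsection{Analysis}

Fix a sub-cube $S$ whose set $T$ of free coordinates has size $\ell$, and fix a value
$\sigma$. We must show that $\Pr_{y\in S}[h(y)=\sigma]\le2^{-L}$.

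\subsubsection*{Reduction to the rank of a random matrix}

Let $\langle\cdot,\cdot\rangle$ be the standard $\F$-bilinear form and let
$\Tr\colon\F\to\F_2$ be the trace. Choose $\theta=(\theta^{(0)},\dots,\theta^{(M-1)})$
uniformly from $(\F^{2w})^M$, and define
\[
\theta_j:=\sum_{\nu<M}\alpha_j^\nu\theta^{(\nu)},\qquad
A(i,j):=\Tr\langle\theta_j,E_j(c_i)\rangle\qquad(i,j\in[k]).
\]
By polynomial interpolation, the $\theta_j$ are uniform in $\F^{2w}$ and $M$-wise
independent. Moreover,
\[
\Tr\langle\theta,h(y)\rangle=\sum_{i<j}A(i,j)\,y_iy_j.
\]
Let $N$ be the symmetric $T\times T$ matrix with zero diagonal and $N(i,j)=A(i,j)$ for
$i<j$. On $S$, the frozen coordinates contribute only linear and constant terms to the
last display. By orthogonality of characters and Lemma~\ref{lem:quadratic},
\begin{equation}\label{eq:bias}
\Pr_{y\in S}[h(y)=\sigma]=\E_\theta\,\E_{y\in S}(-1)^{\Tr\langle\theta,h(y)+\sigma\rangle}
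\le\E_\theta\,2^{-\rank(N)/2}.
\end{equation}

\subsubsection*{The triangular structure}

Row $i$ of $A$ is an $\F_2$-linear function of $c_i$, which lies in a space of dimension
$Ke$. Hence $\rank A\le Ke$. Consider the matrix $N+A$ on $T\times T$. Its entry in row
$j$ and column $i$ is $0$ if $j<i$, and is $A(i,j)+A(j,i)$ if $j>i$.

List $T$ in increasing order and cut it into consecutive sets $I_1,J_1,\dots,I_B,J_B$ of
size $K$. The submatrix of $N+A$ with rows $\bigcup_bJ_b$ and columns $\bigcup_bI_b$ is
block lower triangular, and its diagonal blocks are
\[
\Omega_b:=\big(A(i,j)+A(j,i)\big)_{j\in J_b,\ i\in I_b}.
\]
Therefore
\begin{equation}\label{eq:triangular}
\rank N\ge\sum_{b=1}^B\rank\Omega_b-Ke.
\end{equation}
Say that block $b$ \emph{fails} if $\rank\Omega_b<K/4$. This event depends only on the
$2K$ vectors $\theta_j$ with $j\in I_b\cup J_b$.

\begin{lem}\label{lem:block}
Each block fails with probability at most $2^{-Kdw/16}$.
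\end{lem}

\begin{proof}
Write $I:=I_b$ and $J:=J_b$. As $M\ge2K$, the vectors $\theta_j$ for $j\in I\cup J$ are
independent. Fix those indexed by $I$. For $v\in\F_2^I$ let $c(v):=\sum_{i\in I}v_ic_i$,
and note that $c$ is injective. Row $j$ of $\Omega_b$ is the linear form
\[
v\mapsto\Tr\langle\theta_j,E_j(c(v))\rangle+\lambda_j(v)
\]
on $\F_2^I$, where the form $\lambda_j$ is now fixed.

We reveal $K/2$ rows, one at a time, in an adaptive order. Before each step, let
$V\subseteq\F_2^I$ be the common kernel of the rows already revealed, so that
$\dim V\ge K/2$. By Lemma~\ref{lem:design}, at most $K/4$ indices $j$ have
$\dim E_j(c(V))\le dw/2$. Fewer than $K/2$ of the $K$ indices in $J$ have been revealed.
So some unrevealed $j\in J$ has $\dim E_j(c(V))>dw/2$, and we reveal $\theta_j$ for the
least such $j$.

Say that this step \emph{stalls} if the new row vanishes on $V$. Given the earlier steps,
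$\theta_j$ is uniform. Stalling imposes $\dim E_j(c(V))$ independent affine conditions on
it, if it is possible at all, so it has probability at most $2^{-dw/2}$. Every step that
does not stall raises the rank by one. If the block fails, at least $K/4$ of the $K/2$
steps stall. The probability of this is at most
$2^{K/2}\cdot2^{-Kdw/8}\le2^{-Kdw/16}$.
\end{proof}

\subsubsection*{Combining the blocks}

Let $Z$ be the number of blocks that fail. Any $p$ blocks involve $2Kp=M$ of the vectors
$\theta_j$, so they fail independently. Using Lemma~\ref{lem:block} and $p\le B/4$, we get
\[
\Pr[Z\ge B/2]\le\frac{\E\binom Zp}{\binom{\lceil B/2\rceil}{p}}
\le\big(4\cdot2^{-Kdw/16}\big)^p\le2^{-pKdw/32}\le2^{-L-1}.
\]
If $Z<B/2$, then \eqref{eq:triangular} gives $\rank N\ge BK/8-Ke\ge2(L+1)$. The right side
of \eqref{eq:bias} is thus at most $2^{-L-1}+2^{-L-1}$. This proves
Theorem~\ref{thm:sketch}.\qed

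\section{Lower bound on the redundancy}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix a scheme as in its statement, and
let $A_s:=\dec^{-1}(s)$. These sets are nonempty and disjoint, and $\enc(s)$ is supported
on $A_s$. We use non-malleability only through the following inequality. For every
bit-tampering function $f$, all messages $s,s'$, and every set $B$ of messages with
$s\notin B$,
\begin{equation}\label{eq:compare}
\Pr[\dec(f(\enc(s)))\in B]\le\cD_f(B)+\eps\le\Pr[\dec(f(\enc(s')))\in B]+2\eps.
\end{equation}

\subsection{Many messages have few encodings}

Call $s$ \emph{light} if $|A_s|\le2^{r+1}$, and \emph{small} if it is light and
$|A_s|\le t:=16\eps2^r$.

\begin{lem}\label{lem:small}
There are at least $2^{k-2}$ small messages.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of light messages, so that $|\Lambda|\ge2^{k-1}$. Put
$\rho:=2^{-n}\sum_{s\in\Lambda}|A_s|$, and note that $\rho\ge2^{-r-1}$.

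Fix $s\in\Lambda$ and $\Delta\in\zo^n$. Let $B$ be the set of light messages other than $s$
that equal $\dec(x+\Delta)$ for some $x\in A_s$. Then $|B|\le2^{r+1}$, so at most $2^{2r+2}$
words decode into $B$. For a uniformly random $s'$, the word $\enc(s')+\Delta$ takes each
value with probability at most $2^{-k}$. Averaging \eqref{eq:compare} over $s'$, with
$f(x)=x+\Delta$, gives
\[
\Pr\big[\dec(\enc(s)+\Delta)\in\Lambda\setminus\{s\}\big]\le2^{2r+2-k}+2\eps.
\]
The average of the left side over $\Delta$ is $\rho-2^{-n}|A_s|\ge\rho-2^{1-k}$. Since
$k\ge3r+5$, we obtain
\[
\rho\le2\eps+2^{2r+3-k}\le2\eps+\rho/2.
\]
So $\rho\le4\eps$, and the average of $|A_s|$ over $\Lambda$ is at most $8\eps2^r$. By
Markov's inequality, at least half of $\Lambda$ is small.
\end{proof}

\subsection{Short parities do not reveal the message}

For $T\subseteq[n]$ let $b_s(T):=\E[\chi_T(\enc(s))]$. A parity that the decoder ignores may
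well depend on the message. The next lemma finds a large set of coordinates inside which
this cannot happen. Fix a small message $s_0$.

\begin{lem}\label{lem:parity}
There is a set $J\subseteq[n]$ with $|J|\ge k-1$ such that, for all $T\subseteq J$ and all
messages $s,s'\ne s_0$,
\[
|b_s(T)-b_{s'}(T)|\le2^{|T|+1}\eps.
\]
\end{lem}

\begin{proof}
Let $F$ be the real-valued indicator function of $A_{s_0}$. It is nonzero at no more than
$2^{r+1}$ points. By Lemma~\ref{lem:degree}, there is a set $J$ with $|J|\ge n-r-1=k-1$ and
$\sum_xF(x)\chi_J(x)\ne0$. Let $T\subseteq J$, and write words as pairs $(v,c)$ with
$v\in\zo^T$ and $c\in\zo^{[n]\setminus T}$. Grouping this sum according to $c$, we find a $c$
for which the integer
\[
\xi:=\sum_{v\in\zo^T}\chi_T(v)F(v,c)
\]
is nonzero. For $\Delta\in\zo^T$, consider the bit-tampering function
$f_\Delta(x):=(x|_T+\Delta,\,c)$, and let $P_s(\Delta)$ be the probability that
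$f_\Delta(\enc(s))$ decodes to $s_0$. A change of variables gives
\[
\sum_{\Delta\in\zo^T}\chi_T(\Delta)P_s(\Delta)=\xi\cdot b_s(T).
\]
By \eqref{eq:compare} with $B=\{s_0\}$, applied in both directions,
$|P_s(\Delta)-P_{s'}(\Delta)|\le2\eps$. The lemma follows because $|\xi|\ge1$.
\end{proof}

\subsection{Some short parity distinguishes two small messages}

The last step is a moment argument of the kind used to bound the size of small-bias sample
spaces; see~\cite{Alon}. For words $x,y$ define
\[
C(x,y):=\frac1{|J|}\sum_{i\in J}(-1)^{x_i+y_i},\qquad\text{and let}\qquad\lambda:=\sqrt{16r/k}.
\]
Fix a small message $s\ne s_0$. By Hoeffding's inequality, the number of words $y$ with
$|C(x,y)|>\lambda$ for some $x\in A_s$ is at most
\[
2^{r+1}\cdot2^n\cdot2\exp(-\lambda^2|J|/2)\le2^{k+2r+2-7r}\le2^{k-3}.
\]
The sets $A_{s'}$ are disjoint. So by Lemma~\ref{lem:small}, there is a small message
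$s'\notin\{s,s_0\}$ with $|C(x,y)|\le\lambda$ for all $x\in A_s$ and $y\in A_{s'}$.

Put
\[
\ell:=2\Big\lceil\frac{r+5}{\log(k/16r)}\Big\rceil.
\]
We may assume $\eps\le1$, so that $\lambda^\ell\le2^{-r-5}\le1/(2t)$. Choose $\ell$ elements of
$J$ uniformly and independently, and let $T$ be the set of those chosen an odd number of
times. Then $|T|\le\ell$ and $\E_T[\chi_T(x)\chi_T(y)]=C(x,y)^\ell$. Let $X_1,X_2$ be encodings
of $s$ and $Y_1,Y_2$ encodings of $s'$, all independent. We have
\[
\E_T\big(b_s(T)-b_{s'}(T)\big)^2
=\E\,C(X_1,X_2)^\ell+\E\,C(Y_1,Y_2)^\ell-2\,\E\,C(X_1,Y_1)^\ell.
\]
Since $\ell$ is even, the first term is at least $\Pr[X_1=X_2]\ge1/t$, and the same bound holds
for the second. The right side is therefore at least $2/t-2\lambda^\ell\ge1/t$. By
Lemma~\ref{lem:parity}, the left side is at most $4^{\ell+1}\eps^2$. Substituting
$t=16\eps2^r$ gives $\eps^3\ge2^{-r-2\ell-6}$, and hence
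\[
3\log(1/\eps)\le r+2\ell+6\le r+10+\frac{4(r+5)}{\log(k/16r)}.
\]
This proves Theorem~\ref{thm:lower}.\qed

\begin{thebibliography}{99}

\bibitem{AGMPP}
S.~Agrawal, D.~Gupta, H.~K. Maji, O.~Pandey, and M.~Prabhakaran.
A rate-optimizing compiler for non-malleable codes against bit-wise tampering and permutations.
In \emph{TCC}, 2015.

\bibitem{Alon}
N.~Alon.
Perturbed identity matrices have high rank: proof and applications.
\emph{Combinatorics, Probability and Computing}, 18, 2009.

\bibitem{AGHP}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures and Algorithms}, 3, 1992.

\bibitem{BR}
M.~Bellare and J.~Rompel.
Randomness-efficient oblivious sampling.
In \emph{FOCS}, 1994.

\bibitem{CZ}
E.~Chattopadhyay and D.~Zuckerman.
Non-malleable codes against constant split-state tampering.
In \emph{FOCS}, 2014.

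\bibitem{CG1}
M.~Cheraghchi and V.~Guruswami.
Capacity of non-malleable codes.
In \emph{ITCS}, 2014. arXiv:1309.0458.

\bibitem{CG2}
M.~Cheraghchi and V.~Guruswami.
Non-malleable coding against bit-wise and split-state tampering.
In \emph{TCC}, 2014. arXiv:1309.1151.

\bibitem{CDG}
G.~Cohen, D.~Doron, and N.~Goldgraber.
Algebraic-geometric Parvaresh--Vardy subspace designs and rank condensers.
arXiv:2609.32834, 2026.

\bibitem{CDDGX}
R.~Cramer, I.~Damg{\aa}rd, N.~D\"ottling, I.~Giacomelli, and C.~Xing.
Linear-time non-malleable codes in the bit-wise independent tampering model.
In \emph{ICITS}, 2017.

\bibitem{CDFPW}
R.~Cramer, Y.~Dodis, S.~Fehr, C.~Padr\'o, and D.~Wichs.
Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors.
In \emph{EUROCRYPT}, 2008.

\bibitem{DPW}
S.~Dziembowski, K.~Pietrzak, and D.~Wichs.
Non-malleable codes.
In \emph{ICS}, 2010.

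\bibitem{FMVW}
S.~Faust, P.~Mukherjee, D.~Venturi, and D.~Wichs.
Efficient non-malleable codes and key-derivation for poly-size tampering circuits.
In \emph{EUROCRYPT}, 2014.

\bibitem{FG}
M.~A. Forbes and V.~Guruswami.
Dimension expanders via rank condensers.
In \emph{RANDOM}, 2015.

\bibitem{GRSZ}
Z.~Guo, R.~Raj, C.~Shangguan, and Z.~Zhang.
Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets.
arXiv:2604.13431, 2026.

\bibitem{GMW}
D.~Gupta, H.~K. Maji, and M.~Wang.
Explicit rate-1 non-malleable codes for local tampering.
In \emph{CRYPTO}, 2019.

\bibitem{GK}
V.~Guruswami and S.~Kopparty.
Explicit subspace designs.
\emph{Combinatorica}, 36, 2016.

\bibitem{GUV}
V.~Guruswami, C.~Umans, and S.~Vadhan.
Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\emph{Journal of the ACM}, 56, 2009.

\bibitem{Li}
X.~Li.
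Two source extractors for asymptotically optimal entropy, and (many) more.
In \emph{FOCS}, 2023. arXiv:2303.06802.

\bibitem{PV}
F.~Parvaresh and A.~Vardy.
Correcting errors beyond the Guruswami--Sudan radius in polynomial time.
In \emph{FOCS}, 2005.

\bibitem{Shoup}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Mathematics of Computation}, 54, 1990.

\bibitem{Viola}
E.~Viola.
The sum of $d$ small-bias generators fools polynomials of degree $d$.
\emph{Computational Complexity}, 18, 2009.

\end{thebibliography}

\appendix

\section{Useful tools}\label{app:tools}

A $2$-split-state tampering function acts arbitrarily, but separately, on the two halves of a
codeword. Every bit-tampering function is of this form.

\begin{thm}[\cite{Li}]\label{thm:li}
For every $n$ there is an explicit coding scheme with block length $2n$ and message length
$\Omega(n)$ that is non-malleable against $2$-split-state tampering with error $2^{-\Omega(n)}$.
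\end{thm}

\begin{lem}[\cite{AGHP,Viola}]\label{lem:prg}
For every $k$ and $\eta\in(0,1/2]$ there is an explicit $G\colon\zo^a\to\zo^k$ with
$a=O(\log(k/\eta))$ such that, for every quadratic map $P$ on $\zo^k$ and every value $\sigma$,
\[
\big|\Pr[P(G(U_a))=\sigma]-\Pr[P(U_k)=\sigma]\big|\le\eta.
\]
\end{lem}

\begin{proof}
A random string $Y\in\zo^k$ is $\beta$-biased if $|\E\chi_T(Y)|\le\beta$ for all nonempty $T$.
Such a string can be generated explicitly from $O(\log(k/\beta))$ random bits~\cite{AGHP}.
Viola~\cite{Viola} proved that if $Y_1,Y_2$ are independent and $\beta$-biased, then
$|\E(-1)^{p(Y_1+Y_2)}-\E(-1)^{p(U_k)}|\le16\sqrt\beta$ for every polynomial $p$ of degree at most
$2$. Let $G$ output $Y_1+Y_2$ with $\beta:=(\eta/16)^2$. The indicator of $P(y)=\sigma$ is the
average over $\theta$ of $(-1)^{\theta\cdot(P(y)+\sigma)}$, so the claim follows.
\end{proof}

\begin{lem}[\cite{BR}]\label{lem:tail}
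Let $Q\ge4$ be even, and let $X$ be a sum of $Q$-wise independent random variables with values
in $[0,1]$. Put $\mu:=\E X$. Then for every $A>0$,
\[
\Pr[|X-\mu|\ge A]\le8\Big(\frac{Q\mu+Q^2}{A^2}\Big)^{Q/2}.
\]
In particular, $|X-\mu|\le2\sqrt{Q\mu}+2Q$ except with probability $8\cdot2^{-Q}$.
\end{lem}

\begin{lem}\label{lem:quadratic}
Let $p(y)=\sum_{i<j}N(i,j)y_iy_j+(\text{an affine function})$ over $\F_2$, where $N$ is symmetric
with zero diagonal. Then $|\E_y(-1)^{p(y)}|\le2^{-\rank(N)/2}$.
\end{lem}

\begin{proof}
The square of the left side is $\E_v\E_y(-1)^{p(y+v)+p(y)}$. The inner average vanishes unless
$Nv=0$, which happens with probability $2^{-\rank N}$.
\end{proof}

\begin{lem}\label{lem:degree}
Let $F\colon\zo^n\to\mathbb R$ be nonzero, and let $J$ be a largest set with
$\sum_xF(x)\chi_J(x)\ne0$. Then $F$ is nonzero at $2^{n-|J|}$ or more points.
\end{lem}

\begin{proof}
Expand $F$ in the characters $\chi_T$. By maximality, no proper superset of $J$ occurs. So after
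any fixing of the coordinates outside $J$, the coefficient of $\chi_J$ is unchanged, and the
restricted function is nonzero. There are $2^{n-|J|}$ such fixings.
\end{proof}

\end{document}
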